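\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Saddle-center on the rim of a well:\\ homoclinic orbits, Newhouse
intervals and invariant tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real analytic Hamiltonian system with two degrees of freedom is considered near
the level of a saddle-center $p$ that bounds a compact well. The class studied
contains every analytic mechanical system whose potential has a well with one
nondegenerate pass. No loop, heteroclinic connection, small parameter or condition
of general position is assumed. We prove that every small Lyapunov periodic orbit
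has a homoclinic orbit, and that only two cases are possible. In the first, a
separatrix of $p$ is a loop and the stable and unstable manifolds of all small
Lyapunov orbits coincide in the well. In the second, all slightly supercritical
levels outside a discrete set contain horseshoes, and the critical energy is a limit
of generically unfolding quadratic homoclinic tangencies, hence of Newhouse
intervals. In both cases $p$ is a limit of KAM tori.
\end{abstract}

{\bf When a particle in a potential well gets just enough energy to cross the pass,
a small unstable oscillation appears at the pass and governs the escape. Chaotic and
stable motions related to this oscillation have been found in many systems. The
proofs start from some knowledge of the motion inside the well: a loop or another
connection, closeness to an integrable system, or convexity of the energy surface.
We show that for analytic systems such knowledge is unnecessary. Stable motions
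always pass arbitrarily close to the equilibrium. With one explicitly described
exception, there are also horseshoes, persistent homoclinic tangencies and levels
with infinitely many elliptic periodic orbits.}

\tableofcontents

\section{Introduction}

Since the works of Poincar\'e, Birkhoff, Smale and Shilnikov, complicated dynamics
has usually been established by locating a homoclinic or heteroclinic structure and
analysing its neighborhood. For a saddle-center of a Hamiltonian system with two
degrees of freedom this was done by Lerman \cite{Ler}. He assumed that the
one-dimensional separatrices form a loop and that the linearized map along the loop
is not a rotation, and he obtained transverse homoclinic orbits of the Lyapunov
periodic orbits. Tangencies, elliptic orbits, multi-round loops and stability near
such a loop were studied in \cite{KL,MHR,GR1,GR}. Lerman and Trifonov \cite{LT}
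replaced the loop by a symmetric connection between the saddle-center and a saddle
periodic orbit. They found hyperbolic sets and sequences of levels with quadratic
tangencies and elliptic periodic orbits. These configurations all have positive
codimension. In a given system one seldom knows where the separatrix goes.

Results that do not prescribe the behavior of the separatrix go back to Conley
\cite{Conley} and McGehee \cite{McG}. The stable and unstable manifolds of a Lyapunov
orbit bound tubes of equal flux. If the flow carries a whole section of one tube back
to a section of the other, the two manifolds must intersect. This argument applies
near integrable systems \cite{McG,BGS,JBL}. For strictly convex sphere-like singular
levels, de Paulo and Salom\~ao \cite{PS1,PS2} constructed suitable transversal
sections by means of pseudoholomorphic curves. These methods give homoclinic orbits,
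and horseshoes when the two manifolds differ. To obtain Newhouse intervals from
Duarte's theorem \cite{Duarte} one needs in addition a quadratic tangency that
unfolds generically. In concrete systems such tangencies are found by perturbation
methods, see for instance \cite{GMP}.

In this paper we obtain all these phenomena for an arbitrary analytic potential well
with one pass, and for a wider class of systems described in the next section. The
well may have any shape and topology. Theorem~\ref{main} says that the Lyapunov orbits
always have homoclinic orbits, and that generic quadratic tangencies accumulate at the
critical energy unless the separatrices of all these orbits coincide.
Theorem~\ref{ell} deduces the existence of Newhouse intervals and, with no exception,
of invariant tori passing arbitrarily close to the saddle-center. In particular, if
the separatrix is \emph{not} a loop, the system is non-integrable. This complements
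the criterion of \cite{Ler}.

The main difficulty is that a general well has no known cross-section, and the return
time to the pass is unbounded. We control it by comparing the action of an orbit
segment with its Maslov phase. When the end of a segment winds once around a disk of
small area, the phase changes by $2\pi$ while the action changes little. Thus the
action minus a small multiple of the phase stays bounded, and this quantity dominates
the time spent away from the saddle-center. The estimate yields homoclinic orbits. It
also shows that without tangencies they could all be continued down to the critical
level, which turns out to be impossible.

Several ingredients are borrowed. The comparison of areas is McGehee's, and bounding
length by action is standard for levels of contact type. Tangencies created by the
rotating nose of a spiral are used in \cite{KL,LT}. The passage from degenerate to
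quadratic tangencies through secondary homoclinic orbits is an idea of Takens
\cite{Takens}. His hypothesis on the multipliers fails for area-preserving maps, so we
give a separate proof. The KAM argument near a loop is that of Grotta Ragazzo
\cite{GR}.

\section{Setting up and main notions}

Let $Q$ be a real analytic surface and $M=T^*Q$, with the symplectic form
$\Omega=dP\wedge dq$. Let $H$ be a real analytic Hamiltonian and $X_H$ the vector
field $\dot q=H_P$, $\dot P=-H_q$. We write $V_c=\{H=c\}$. Suppose $p\in V_0$ is a
saddle-center, that is, an equilibrium with eigenvalues $\pm\lambda,\pm i\omega$,
where $\lambda,\omega$ are real and nonzero. Near $p$ the set $V_0\setminus\{p\}$ has
two components, each containing one stable and one unstable separatrix.

A \emph{well} is a connected component $K$ of $V_0\setminus\{p\}$ that contains
exactly one of these two local components, contains no equilibria, and is such that
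$\overline K=K\cup\{p\}$ is compact. We assume:
\begin{itemize}
\item[(H1)] $H_{PP}$ is positive definite on $\overline K$;
\item[(H2)] near $\overline K$ there is a smooth 1-form $\vartheta$ such that
$d\vartheta=\Omega$, and $\vartheta(X_H)>0$ on $K$.
\end{itemize}
For mechanical systems both conditions hold automatically.

\begin{proposition}\label{mech}
Let $H=\frac12\|P\|^2+U(q)$, with an analytic metric and potential. Let $W$ be a
relatively compact component of $\{U<0\}$. Suppose the only critical point of $U$ on
$\partial W$ is a nondegenerate saddle $q_0$, and $W$ contains only one of the two
sectors of $\{U<0\}$ at $q_0$. Then $p=(q_0,0)$ is a saddle-center, and the part of
$V_0\setminus\{p\}$ over $\overline W$ is a well satisfying {\rm(H1), (H2)}.
\end{proposition}
\begin{proof}
Only (H2) needs checking. For $\vartheta=P\,dq-\eps\,d\langle P,\nabla U\rangle$ we have
$\vartheta(X_H)=\|P\|^2-\eps\,\mathrm{Hess}\,U(P,P)+\eps\|\nabla U\|^2$. For small
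$\eps>0$ this is positive over $\overline W$ except at equilibria.
\end{proof}

For small $c>0$ the level $V_c$ contains a saddle periodic orbit $l_c$ near $p$, the
Lyapunov orbit. One half of its unstable manifold enters the well, and one half of its
stable manifold comes from the well. All homoclinic orbits below belong to these halves
and stay on the side of the well. The level $c$ is \emph{doubled} if the two halves
coincide. A \emph{generic tangency} is a quadratic homoclinic tangency of $l_c$ that
splits with nonzero speed as $c$ varies. Section~\ref{s:global} gives these
definitions in coordinates.

\begin{theorem}\label{main}
Let the saddle-center $p$ bound a well $K$ satisfying {\rm(H1), (H2)}. There is $c_0>0$
such that $l_c$ has a homoclinic orbit for every $c\in(0,c_0)$, and exactly one of the
following cases takes place.
\begin{itemize}
\item[\rm(A)] All levels $c\in(0,c_0)$ are doubled. The separatrices of $p$ in $K$ form
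a loop, and the linearized global map along it is a rotation in Moser coordinates.
\item[\rm(B)] The doubled levels have no accumulation point in $(0,c_0)$. In every other
level $c\in(0,c_0)$ the orbit $l_c$ has infinitely many transverse homoclinic orbits.
There is a sequence of levels $c_n\to+0$ with generic tangencies.
\end{itemize}
\end{theorem}

\begin{theorem}\label{ell}
Under the same assumptions the following holds.
\begin{enumerate}
\item In case {\rm(B)} there are open intervals $J_n\subset(0,c_0)$, $J_n\to0$, such that
$l_c$ has a homoclinic tangency for a dense set of $c\in J_n$. For a residual set of
$c\in J_n$, the orbit $l_c$ is accumulated by generic elliptic periodic orbits of $V_c$.
There is no analytic first integral independent of $H$ in a connected neighborhood of
$\overline K$.
\item In both cases, for every neighborhood $\mathcal U$ of $p$ there is an interval of
energies $c>0$ for which the invariant 2-tori meeting $\mathcal U$ fill a set of positive
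volume in $V_c$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case {\rm(A)} occurs for separable potentials. Case {\rm(B)} holds whenever the separatrix
is not a loop, for example when it tends to a periodic orbit as in \cite{LT}. It also
holds for a loop satisfying the condition of \cite{Ler}. Our theorems do not contain the
local results of those papers, which need neither compactness nor {\rm(H1), (H2)}.
\end{remark}

\section{Moser coordinates and the local map}

By the theorem of Moser and R\"ussmann \cite{M,Russ}, there are analytic coordinates near
$p$ in which $\Omega=dx_1\wedge dy_1+dx_2\wedge dy_2$ and
$$
H=h(\xi,\eta)=-\lambda\xi+\omega\eta+O(\xi^2+\eta^2),\qquad
\xi=x_1y_1,\quad \eta=\tfrac12(x_2^2+y_2^2),
$$
with $\lambda>0$. By (H1) the second differential of $H$ is positive on a plane, so
$\omega>0$. Put $z=x_2+iy_2=\sqrt{2\eta}\,e^{i\theta}$. The functions $\xi,\eta$ are local
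integrals, and
$$
\dot x_1=-h_\xi x_1,\qquad \dot y_1=h_\xi y_1,\qquad \dot\theta=h_\eta .
$$
The orbit $l_c$ is given by $x_1=y_1=0$, $\eta=\eta_c$, where $h(0,\eta_c)=c$. Thus
$\eta_c'=d\eta_c/dc=1/h_\eta(0,\eta_c)$. We write $\zeta=\eta-\eta_c$. On $V_c$ the integral
$\xi$ equals $\zeta$ times a positive analytic function of $(\zeta,c)$.

We may assume that the well lies on the side $x_1+y_1>0$. Fix a small $d>0$, then a much
smaller $\eta_*>0$, and then $c_0>0$ with $\eta_{c_0}<\eta_*$. For $0\le c<c_0$ consider
the box
$$
V_c\cap\{x_1\le d,\ y_1\le d,\ x_1+y_1\ge0,\ \eta\le\eta_*\}.
$$
The part of $K$ outside the box is a relatively compact regular piece of $V_0$, so it
continues to nearby levels. Let $K_c$ be the union of this continuation and the box. It is
compact. For $c>0$ its boundary is the sphere $x_1+y_1=0$, which has $l_c$ as an equator.

Orbits enter the box from the well through the lid $N^s_c=\{y_1=d\}$ and go back to the well
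through the lid $N^u_c=\{x_1=d\}$. On each lid $z$ is a coordinate, and the area form is
$d\eta\wedge d\theta$. Let $D^s_c\subset N^s_c$ and $D^u_c\subset N^u_c$ be the closed disks
$\zeta\le0$. Their boundary circles $\sigma^s_c$, $\sigma^u_c$ are the traces of the local
stable and unstable manifolds of $l_c$.

Orbits through the interior of $D^s_c$ leave $K_c$ across the sphere, and there is no other
way to leave $K_c$. An orbit through a point of $N^s_c$ with $\zeta>0$ reaches $N^u_c$ after
the time $t=|h_\xi|^{-1}\ln(d^2/\xi)$. We call this segment a \emph{passage}. It preserves
$\zeta$ and increases $\theta$ by
\begin{equation}\label{Del}
\Delta(\zeta,c)=h_\eta t=w(\zeta,c)\ln(1/\zeta)+b(\zeta,c).
\end{equation}
Here $w$ and $b$ are analytic up to $\zeta=0$, $c=0$, and $w>0$.

\section{Global maps}\label{s:global}

An \emph{excursion} is an orbit segment in $K_c$ that starts on $N^u_c$ and ends on $N^s_c$.
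It consists of pieces outside the box, separated by passages. Let $T$ be its duration and $L$
its \emph{outer time}, the time spent outside the box. Every outer piece lasts at least a
fixed time. Hence $L\ge1/C$, and there are at most $CL$ passages. The letter $C$ denotes
various positive constants.

For $x\in D^u_c$ let $\tau(x)\le\infty$ be the first time at which the orbit of $x$ meets
$D^s_c$, and let $\Pi(x)$ be the point reached. An orbit segment in $K_c$ meets each of the two
disks at most once, so $\Pi$ is injective. A point $x\in\sigma^u_c$ is \emph{homoclinic} if
$\Pi(x)\in\sigma^s_c$. The level is doubled if $\tau$ is finite and continuous on $\sigma^u_c$
and $\Pi(\sigma^u_c)=\sigma^s_c$. For $c=0$ the disks are points, and $\tau<\infty$ means that
the separatrices form a loop.

The flow near an excursion defines a \emph{global map}
$G:(\theta,\zeta)\mapsto(\bar\theta,\bar\zeta)$ between neighborhoods of its ends. This map is
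analytic, preserves area and depends analytically on $c$. For the excursion from $x$ to
$\Pi(x)$, we have $\Pi=G$ at all nearby points that $G$ sends to $D^s_c$. The \emph{splitting
function} of a homoclinic point is $\varphi(\theta,c)=\bar\zeta(\theta,0,c)$. The point is
transverse if $\varphi_\theta\ne0$. It is a generic tangency if $\varphi_\theta=0$,
$\varphi_{\theta\theta}\ne0$ and $\varphi_c\ne0$.

\begin{lemma}\label{lim}
Let $c_j\to c\in[0,c_0)$ and let $x_j\in D^u_{c_j}$ tend to $x$. If the excursions from $x_j$ to
$\Pi(x_j)$ exist and have bounded outer times, then $\tau(x)<\infty$.
\end{lemma}
\begin{proof}
Pass to a subsequence for which the number of passages is constant and the duration of each has
a finite or infinite limit. Cut the excursions at the entrance to the first passage whose duration
tends to infinity, if there is one. The remaining initial segments have bounded duration, and their
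ends accumulate only on $D^s_c$.
\end{proof}

\section{Action and phase of an excursion}

The \emph{action} of an excursion is $I=\int\vartheta$. To define its phase, choose a Riemannian
metric on $Q$ and split $TM$ into vertical and horizontal parts. In an orthonormal frame a basis of
a Lagrangian plane is written as a pair of $2\times2$ matrices $(\mathsf P,\mathsf Q)$. The
\emph{phase} of the plane is $\arg\det(\mathsf P+i\mathsf Q)\in\R/\pi\Z$.

Let $v^u\neq0$ be tangent to $N^u_c$ at the initial point of an excursion. The plane spanned by
$v^u$ and $X_H$ is Lagrangian. Carry it by the linearized flow, and let $R\in\R$ be the total change
of its phase. At the final point the plane is spanned by $X_H$ and $v^s=DG\,v^u$.

\begin{lemma}\label{est}
One can choose $\eta_*$, $c_0$ and $\delta,C>0$ so that for all excursions with $0<c<c_0$ and all
$v^u$
\begin{equation}\label{ineq}
I\ge\delta L,\qquad I-\eta_cR\ge\delta L,\qquad |T-\eta_c'R|\le CL,\qquad R\ge-2\pi .
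\end{equation}
In particular, in a fixed level $c>0$ a bound on $I$ gives a bound on $T$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the sum of the angles \eqref{Del} over all passages of the excursion.

Near $p$ write $\vartheta=x_1dy_1+\eta\,d\theta+dF_0$. The action of a passage is
$\eta\Delta+\xi h_\xi t+[F_0]$, where the bracket denotes the increment. As $\eta_*\to0$, the product
$\xi t$ tends to zero uniformly. The term $[F_0]$ tends to the action along the two local separatrices,
which is positive by (H2). Fix $\eta_*$ so small that every passage has action at least $\eta_c\Delta$.
Outside the box $\vartheta(X_H)\ge2\delta$ for some $\delta>0$ and all small $c$. Hence
\begin{equation}\label{act}
I\ge2\delta L+\eta_c\Sigma .
\end{equation}

In the box we may compute the phase as $\arg\det(x+iy)$ in Moser coordinates. Indeed, both phases
represent the Maslov class, so over a ball they differ by a bounded real function. The linearized flow
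along a passage is the product of a shear $\mathrm{Id}+tS$, a hyperbolic rotation of the
$(x_1,y_1)$-plane and a rotation of the $z$-plane by $\Delta$. The total change of phase is the same if
these three motions are performed one after another. Along the shear the determinant is a polynomial in
$t$ of degree at most two. Along the hyperbolic rotation it has the form $a_1e^{\mu}+a_2e^{-\mu}$ with
real $\mu$. So these two motions change the phase by a bounded amount, while the third changes it by
$\Delta$. On the outer pieces the phase changes at a bounded rate. Therefore $|R-\Sigma|\le CL$.

In a passage $\eta_c'h_\eta=1+O(\xi)$, and $\xi t$ is bounded. This gives $|T-\eta_c'\Sigma|\le CL$.
Together with \eqref{act}, these estimates prove the first three inequalities once $c_0$ is so small
that $C\eta_c\le\delta$.

The last inequality is the usual positivity of conjugate points \cite{Arn}. The determinant of the
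unitary matrix $(\mathsf P+i\mathsf Q)(\mathsf P-i\mathsf Q)^{-1}$ has argument equal to twice the phase.
This matrix has the eigenvalue $1$ exactly when the plane meets the vertical plane. By (H1) the
eigenvalues cross $1$ only in the positive direction, so the argument of each of the two decreases by at
most $2\pi$.
\end{proof}

Superscripts $u$ and $s$ will refer to the initial and final points of an excursion. The vectors
$v^u,v^s$ are regarded as complex numbers by means of $dz$.

\begin{lemma}\label{var}
Along a continuous, piecewise smooth family of excursions with continuously varying $v^u$,
\begin{equation}\label{dI}
dI=T\,dc+\eta^sd\theta^s-\eta^ud\theta^u+dF,\qquad R=\arg v^s-\arg v^u+O(1).
\end{equation}
Here $F$ is a bounded function of the two ends, the arguments vary continuously, and $O(1)$ is bounded
along the family.
\end{lemma}
\begin{proof}
Since $\Omega(\cdot,X_H)=dH$, the variation of $I$ is $T\,dc$ plus the difference of the values of
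$\vartheta$ on the variations of the two ends. On each of the sections $x_1=d$ and $y_1=d$, the form
$\vartheta-\eta\,d\theta$ is the differential of a bounded function.

Up to a constant, $R$ is the difference of the continuously chosen phases at the two ends. On a lid the
phase of the plane spanned by $X_H$ and $v$ differs from $\arg v$ by a bounded real function. Indeed, the
lid is contractible, and at its center $\det(x+iy)$ is a constant multiple of $v$.
\end{proof}

We also need an elementary inequality. Its constant $\eta_c$ is exactly the one that appears in
\eqref{ineq}.

\begin{lemma}\label{arc}
For a simple regular $C^1$ arc $\gamma$ in the disk $\eta\le\eta_c$,
$$
\int_\gamma\eta\,d\theta\le\eta_c\,(\osc\arg\gamma'+\pi).
$$
\end{lemma}
\begin{proof}
Let $D$ be the disk and $dA$ the area element. For $z\in D$ we have $\int_D(z-a)^{-1}dA(a)=\pi\bar z$.
Hence $\int_\gamma\eta\,d\theta=\frac1{2\pi}\int_D n(a)\,dA(a)$, where $n(a)$ is the increment of
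$\arg(\gamma-a)$. The area of $D$ is $2\pi\eta_c$, so it suffices to show that
$|n(a)|\le\osc\arg\gamma'+\pi$ for $a\notin\gamma$.

Take the subarc between a minimum and a maximum of $\arg(\gamma-a)$. Its image under $\log(z-a)$ is a
simple arc that lies in a horizontal strip and joins the two sides. Adding vertical rays at its ends, we
get a simple curve whose tangent has total rotation zero. The two corners are at most $\pi/2$ each, so the
tangent of the image turns by at most $\pi$. The formula
$\arg\gamma'=\arg(\gamma-a)+\arg(\log(\gamma-a))'$ finishes the proof.
\end{proof}

\section{Homoclinic orbits as $c>0$}

The next lemma replaces the cross-section in the argument of McGehee.

\begin{lemma}\label{ret}
Let $0<c<c_0$, and let $x(s)$, $0\le s\le1$, be a radial segment of $D^u_c$ or an arc of $\sigma^u_c$ of
at most one turn. If $\tau(x(s))$ is finite and continuous for $0\le s<1$, then $\tau(x(1))<\infty$.
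\end{lemma}
\begin{proof}
Suppose not. Consider the excursions from $x(s)$ to $\Pi(x(s))$, with $v^u=x'(s)$. By Lemma~\ref{lim},
$L(s)\to\infty$ as $s\to1$, and so $I(s)\to\infty$. The curve $\Pi(x(s))$ is a simple regular arc in
$D^s_c$. The quantities $\int\eta^ud\theta^u$ and $\arg v^u$ are bounded. Lemmas~\ref{var} and \ref{arc}
and the bound $R\ge-2\pi$ therefore give
$$
I(s)\le\eta_c\osc_{[0,s]}R+O(1)\le\eta_c\max_{[0,s]}R+O(1).
$$
Thus $R$ is unbounded above, and there are $s_j\to1$ with $R(s_j)=\max_{[0,s_j]}R$. At these points
$\delta L\le I-\eta_cR\le O(1)$, which contradicts $L\to\infty$.
\end{proof}

Replacing $H(q,P)$ by $H(q,-P)$ reverses time and preserves our hypotheses. We choose $\eta_*$ and $c_0$
so that the lemma holds for both directions of time.

\begin{proposition}\label{hom}
Let $0<c<c_0$. Either the level $c$ is doubled, or it contains infinitely many transverse homoclinic
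points. In the second case no splitting function vanishes identically in $\theta$.
\end{proposition}
\begin{proof}
The flow preserves the finite volume of $K_c$. If no orbit from $D^u_c$ reached $D^s_c$, these orbits would
sweep out an infinite volume in $K_c$. So $\tau(x)<\infty$ for some $x$. Join $x$ to $\sigma^u_c$ by a
radial segment. If no point of the segment is mapped to $\sigma^s_c$, the set $\{\tau<\infty\}$ is open in
the segment and $\tau$ is continuous on it. By Lemma~\ref{ret} it is then the whole segment. Consequently,
either some orbit goes from $D^u_c$ to $\sigma^s_c$, or some orbit goes from $\sigma^u_c$ to $D^s_c$. After
reversing time if necessary, we have the second possibility.

Suppose the level is not doubled. We claim that some splitting function takes positive values arbitrarily
near its homoclinic point. Otherwise $\{\tau<\infty\}$ is a nonempty open subset of $\sigma^u_c$ on which
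$\tau$ is continuous, and by Lemma~\ref{ret} it is the whole circle. Then $\Pi(\sigma^u_c)$ is a simple
closed curve in $D^s_c$. By \eqref{dI} it encloses the area $2\pi\eta_c$, so it equals $\sigma^s_c$. This
proves the claim. As a homoclinic point now exists, the same argument applies with time reversed.

We have found an analytic arc of the unstable manifold of $l_c$ in $N^s_c$ and an analytic arc of the
stable manifold in $N^u_c$. Each starts on the circle $\zeta=0$ and enters $\zeta>0$. For small $\zeta>0$
they are graphs $\theta=\theta_1(\zeta)$ and $\theta=\theta_2(\zeta)$ of convergent Puiseux series, so
$\zeta\theta_i'(\zeta)\to0$. By \eqref{Del}, the equation
$$
\theta_1(\zeta)+\Delta(\zeta,c)-\theta_2(\zeta)\in2\pi\Z
$$
has infinitely many simple roots. They give transverse homoclinic orbits.

Finally, suppose a splitting function vanishes identically in $\theta$. Take the maximal open arc of
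$\sigma^u_c$ around its homoclinic point on which $\tau$ is continuous and $\Pi$ has values in $\sigma^s_c$.
Since $\Pi$ is injective, \eqref{dI} shows that $I$ is bounded on this arc, and hence so is $T$. The ends of
the arc are therefore homoclinic, and by analyticity the arc extends through them. Thus it is the whole
circle and the level is doubled.
\end{proof}

Suppose that $c_*$ is a doubled level, or that $c_*=0$ and the separatrices form a loop. For positive $c$
near $c_*$, one global map $G_c$ is then defined near the whole circle $\sigma^u_c$. We call this map, its
splitting function and the zeros of that function \emph{primary}.

\begin{lemma}\label{prim}
For positive $c$ close to $c_*$ there is a primary homoclinic point, and the level $c$ is doubled if and
only if the primary splitting function vanishes identically. The durations of non-primary homoclinic
excursions tend to infinity as $c\to c_*$.
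\end{lemma}
\begin{proof}
The simple closed curve $G_c(\sigma^u_c)$ encloses the area $2\pi\eta_c$, and it surrounds $z=0$. For
$c_*>0$ this holds because it is close to $\sigma^s_c$. For $c_*=0$ it holds because $G_c(0)=O(c)$, while
the radius of $\sigma^u_c$ is of order $\sqrt c$. So the curve meets $\sigma^s_c$. In a doubled level
$\Pi=G_c$ on $\sigma^u_c$ near a primary point, and the second assertion follows from analyticity. A
non-primary excursion makes a passage right after following $G_c$. In this passage $\zeta\to0$ as
$c\to c_*$, so its duration tends to infinity.
\end{proof}

Transverse homoclinic points persist, so by Proposition~\ref{hom} the set of doubled levels is closed in
$(0,c_0)$. By Lemma~\ref{prim} and analyticity, each of its points is isolated or interior. Hence
\emph{either all levels are doubled, or the doubled levels have no accumulation point in $(0,c_0)$.}

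\section{Homoclinic tangencies}

We first show that a degenerate tangency of a suitable kind produces generic ones.

\begin{lemma}\label{quad}
Let the level $c_*$ contain a homoclinic tangency of finite even order $k$, at which $\varphi_c\ne0$ and
$|\partial\bar\theta/\partial\theta|\ne1$. Then generic tangencies occur in levels arbitrarily close to
$c_*$.
\end{lemma}
\begin{proof}
For $k=2$ there is nothing to prove, so let $k\ge4$. Put $\mu=\pm(c-c_*)$. Let $s$ on $N^s_c$ and $t$ on
$N^u_c$ be the angle $\theta$ measured from the two ends of the tangent excursion. Near these ends the
unstable curve $G(\sigma^u_c)$ and the stable curve $G^{-1}(\sigma^s_c)$ are, respectively,
\begin{equation}\label{two}
\zeta=e_1(s,\mu)(\mu-g_1(s)),\qquad \zeta=e_2(t,\mu)(\mu-g_2(t)).
\end{equation}
Here $e_1,e_2$ are analytic and nonzero, and $g_1,g_2$ have zeros of order $k$ at the origin. The equations
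$\mu=g_1(s)$ and $\mu=g_2(t)$ describe the same homoclinic orbits, so we can choose the sign of $\mu$ to
make $g_1,g_2\ge0$. Put $e_i^0=e_i(0,0)$. At the tangency
$e_1^0=-e_2^0\,\partial\bar\zeta/\partial\zeta$, and
$\partial\bar\zeta/\partial\zeta=(\partial\bar\theta/\partial\theta)^{-1}$ by area preservation. Thus
$e_1^0\ne e_2^0$.

We look for orbits that follow the excursion twice. They are the solutions of \eqref{two} together with
\begin{equation}\label{pass}
t-s=\Delta(\zeta,c)-\alpha-2\pi n,
\end{equation}
where $\alpha$ is a constant and $n$ is a large integer. The change $(s,t)\mapsto(-t,-s)$ preserves the form
of this system and exchanges the indices. So we may assume $1/e_1^0>1/e_2^0$.

Define $\eps=\eps_n\to+0$ by $\Delta(\eps,c_*)=\alpha+2\pi n$. Set $\rho=\eps^{1/k}$, $\zeta=\eps Z$ and
$\mu=\eps m$, where $(Z,m)$ lies in a small fixed neighborhood of $(1,1/e_1^0)$. There $m-Z/e_2^0>0$, and
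the second equation in \eqref{two} has a solution
$$
t=\rho\,t_1(Z,m)+O(\rho^2),\qquad t_1=\mathrm{const}\cdot(m-Z/e_2^0)^{1/k},\qquad \partial_Zt_1\ne0 .
$$
All remainders here and below are estimated together with their derivatives. Put $w_*=w(0,c_*)$. As
$\eps\ln\eps=O(\rho^2)$, equation \eqref{pass} becomes
$$
s=w_*\ln Z+\rho\,t_1(Z,m)+O(\rho^2).
$$
Its solution $Z=Z(s,m)$ describes the stable curve pulled back to $N^s_c$. Up to a nonzero factor, the
splitting function of the two-round orbit is
$$
\Psi(s,m)=g_1(s)-\eps\,(m-E(s,m)),\qquad E=Z(s,m)/e_1(s,\eps m).
$$
The function $E$ is bounded in $C^2$, and $E_m=O(\rho)$. Moreover,
$$
\partial_s\ln|E|\,(0,m)=\Bigl(\frac1{w_*}-\partial_s\ln|e_1|(0,0)\Bigr)
-\rho\,\frac{Z\,\partial_Zt_1}{w_*^2}+O(\rho^2).
$$
Whether or not the constant in parentheses vanishes, we get $|E_s(0,m)|\ge\rho/C$ for large $n$.

Let $r=A\eps^{1/(k-1)}$ with a large constant $A$. Then $r=o(\rho)$, so $|E_s|\ge\rho/2C$ for $|s|\le r$.
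On this interval $g_1=o(\eps)$, and $\Psi=0$ determines a function $m(s)$ close to $1/e_1^0$. The derivative
$\Psi_s=g_1'+\eps E_s$ has opposite signs at $s=\pm r$. Hence $\Psi=\Psi_s=0$ at some point with $|s|<r$. At
this point $|g_1'(s)|\ge\eps\rho/2C$, so $s\ne0$ and
$$
|g_1''(s)|\ge\frac{|g_1'(s)|}{|s|}\ge\frac{\eps\rho}{2Cr}\gg\eps .
$$
Thus $\Psi_{ss}\ne0$. Also $\Psi_m=-\eps(1-E_m)\ne0$, so the tangency is generic.
\end{proof}

Without generic tangencies, the positive part of a splitting function can only move in a simple way.

\begin{lemma}\label{edge}
Let $c_*$ be a non-doubled level near which there are no generic tangencies. Let $\varphi$ be the splitting
function of a homoclinic point $\theta_*$ of this level, and let $J=[\theta_*-\eps,\theta_*+\eps]$ with small
$\eps$. For $c$ close to $c_*$, the set $\{\theta\in J:\varphi(\theta,c)>0\}$ has exactly one component for
each end of $J$ at which $\varphi(\cdot,c_*)>0$, and no other components. This component joins that end to a
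zero of $\varphi(\cdot,c)$, and the zero tends to $\theta_*$ as $c\to c_*$.
\end{lemma}
\begin{proof}
By Proposition~\ref{hom} we may assume that $\theta_*$ is the only zero of $\varphi(\cdot,c_*)$ in $J$. The
level $c_*$ also has a transverse homoclinic point. Through it passes an analytic stable curve
$\theta=\theta_0(\zeta,c)$ in $N^u_c$, defined for small $|\zeta|$ and $c$ near $c_*$. Where $\varphi>0$, put
$$
\Phi(\theta,c)=\bar\theta(\theta,0,c)+\Delta(\varphi(\theta,c),c)-\theta_0(\varphi(\theta,c),c).
$$
Solutions of $\Phi=2\pi n$ are two-round homoclinic points. Up to a nonzero factor, $\Phi-2\pi n$ is their
splitting function. Note that $\Phi\to+\infty$ as $\varphi\to+0$.

Suppose points of local extremum of $\Phi(\cdot,c)$ accumulate at $(\theta_*,c_*)$. The set of such points is
definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{DM1}. By the curve selection and monotonicity
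theorems \cite{DM2}, it contains a $C^1$ curve tending to $(\theta_*,c_*)$ along which $\Phi$ tends to
$+\infty$ with nonzero derivative. On this curve $\Phi_\theta=0$, so $\Phi_c\ne0$. Its points with
$\Phi=2\pi n$ are therefore homoclinic tangencies that split with nonzero speed. They lie in non-doubled
levels, so their order is finite, and it is even.

At such a point, $\Phi_\theta=0$ and \eqref{Del} imply $\varphi_\theta=O(\varphi)$. After the passage, the
image of the vector $\partial_\theta$ is tangent to the curve $\theta=\theta_0$ and has $\zeta$-component
$\varphi_\theta$. Its length is thus $O(\varphi)$. So the global map of the two-round excursion has
$|\partial\bar\theta/\partial\theta|<1$ for large $n$. Lemma~\ref{quad} now gives generic tangencies in levels
near $c_*$, contrary to the hypothesis.

Hence, for small $\eps$ and $c$ near $c_*$, the function $\Phi(\cdot,c)$ is monotone on each component of
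$\{\varphi>0\}$. Such a component cannot have zeros of $\varphi$ at both ends. Nor can it be all of $J$ for $c$
close to $c_*$, because $\Phi$ would then be bounded at the ends of $J$ and large at $\theta_*$. The lemma
follows.
\end{proof}

\section{Continuation towards the singular level}

An \emph{edge} is a homoclinic point together with a side of it, left or right along $\sigma^u_c$, on which its
splitting function is positive. Each transverse homoclinic point gives one edge. A \emph{branch} is a family of
edges with a fixed side whose excursions depend continuously on $c$. A branch lies locally in the zero set of an
analytic function, so in non-doubled levels it is piecewise analytic. Under the hypothesis of Lemma~\ref{edge},
every edge lies on a locally unique branch.

\begin{lemma}\label{gron}
The outer time is bounded along every branch defined on an interval $(c_2,c_1]$ of non-doubled levels, where
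$0\le c_2<c_1<c_0$. If these levels are instead all doubled, the same holds for the family of homoclinic points
$\theta^u=0$. In both situations $T$ is bounded if $\theta^s-\theta^u$ is.
\end{lemma}
\begin{proof}
Let $v^u$ be tangent to $\sigma^u_c$, pointing to the side of the edge in the first situation. In both
situations $d\zeta(v^s)\ge0$, so $v^s$ makes an angle of at most $\pi/2$ with the outer normal to $\sigma^s_c$.
With $\Theta=\theta^s-\theta^u$, Lemma~\ref{var} gives $R=\Theta+O(1)$. It also shows that
$$
B=I-F-\eta_c\Theta\qquad\text{satisfies}\qquad \frac{dB}{dc}=T-\eta_c'\Theta .
$$
By \eqref{ineq} we have $B\ge\delta L-O(1)$ and $|dB/dc|\le CL+O(1)$. Gronwall's inequality shows that $B$ is
bounded, and hence so is $L$. The last assertion follows from $|T-\eta_c'R|\le CL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Homoclinic orbits exist by Proposition~\ref{hom}. Suppose first that all levels are doubled. By
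Lemmas~\ref{gron} and \ref{lim} the separatrices form a loop. By Lemma~\ref{prim} the primary map satisfies
$G_c(\sigma^u_c)=\sigma^s_c$ for small $c$. Dividing $z$ by the radius of these circles and letting $c\to0$, we
see that $DG_0(0)$ preserves the unit circle. It has determinant one, so it is a rotation. This is case (A).

Otherwise the doubled levels have no accumulation point in $(0,c_0)$, and it remains to find generic tangencies.
Suppose there are none in some interval $(0,c')$, and take a non-doubled level $c_1<c'$. Let $c_-$ be the largest
doubled level below $c_1$, or $c_-=0$ if there is none. The level $c_1$ contains infinitely many edges.

\emph{Each of these edges continues to a branch over $(c_-,c_1]$.} Suppose its maximal interval is $(c_2,c_1]$
with $c_2>c_-$. The level $c_2$ has a transverse homoclinic point, which gives a branch over a neighborhood of
$c_2$. A homoclinic excursion is determined by either of its ends. So if our branch has the same $\theta^u$ or
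$\theta^s$ modulo $2\pi$ as the transverse one in some level, the two branches coincide near $c_2$. Otherwise the
differences of the corresponding angles stay in intervals of length $2\pi$. In both cases $\theta^u$ and
$\theta^s$ remain bounded as $c\to c_2$. By Lemma~\ref{gron}, $T$ is bounded. Along a sequence $c\to c_2$ the
excursions therefore converge to a homoclinic excursion of the level $c_2$. Lemma~\ref{edge}, applied at this
point, extends the branch beyond $c_2$. This contradicts maximality.

We now have infinitely many branches over $(c_-,c_1]$, and by local uniqueness their edges are distinct in every
level. If $c_-=0$, Lemmas~\ref{gron} and \ref{lim} show that the separatrices form a loop. Thus Lemma~\ref{prim}
applies with $c_*=c_-$ in every case.

\emph{These branches cannot all exist near $c_-$.} For $c>c_-$ close to $c_-$, the primary splitting function has
a finite, nonzero number of zeros. Its zero set is subanalytic; if $c_-=0$, one uses $\sqrt c$ as the parameter.
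So for some $\eps>0$ this set contains a continuous curve over $(c_-,c_-+\eps)$ along which $\theta^u$ and
$\theta^s$ have limits as $c\to c_-$.

Being primary is an open and closed condition along a branch over this interval, and only finitely many branches
are primary. Take a non-primary one. It shares neither end with the primary curve just chosen, so its angles
$\theta^u,\theta^s$ are bounded as $c\to c_-$. By Lemma~\ref{gron} its duration $T$ is bounded. This contradicts
the last assertion of Lemma~\ref{prim}, and case (B) is established.
\end{proof}

\section{Hyperbolicity and ellipticity as $c>0$}

An elliptic periodic orbit is called generic if it has no strong resonances and its first Birkhoff coefficient is
nonzero. Such an orbit is surrounded in its level by invariant tori filling a set of positive volume. We use the
following result, which concerns only a neighborhood of the saddle and of the orbit of tangency.

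\begin{theorem}[Duarte \cite{Duarte}]\label{duarte}
Let a smooth one-parameter family of area-preserving surface maps have a saddle $O_\mu$ with a quadratic homoclinic
tangency at $\mu=0$ that unfolds generically. Then there is a sequence of open parameter intervals accumulating at
$0$ with the following properties. In each of them $O_\mu$ has a homoclinic tangency for a dense set of $\mu$, and
$O_\mu$ is accumulated by generic elliptic periodic points for a residual set of $\mu$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ell}]
In case (B), apply Theorem~\ref{duarte} to the Poincar\'e map of $l_c$, extended along the tangent homoclinic orbit
of the level $c_n$, with $\mu=c-c_n$. This gives the intervals $J_n$. An analytic first integral is constant on
$K_c$ whenever $l_c$ has a transverse homoclinic orbit \cite[Chapter III]{M2}. This holds for an open set of small
$c$, so the integral is dependent on $H$.

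For large $n$ and $c\in J_n$, the orbit $l_c$ lies in $\mathcal U$. Hence some generic elliptic periodic orbit meets
$\mathcal U$. It persists for an interval of energies, and the tori around it prove the second assertion in case (B).

In case (A), take a small $r>0$ and $0\le c\le r^3$. On the annulus $r\le|z|\le2r$ in $N^s_c$, consider the passage
followed by the primary map $G_c$. This composition is an exact area-preserving map. In the coordinate $Z=z/r$, by
\eqref{Del} and because $DG_0(0)$ is a rotation, it differs from the twist map
$$
Z\mapsto Z\exp\Bigl(i\alpha_r-2i\,\frac{\omega}{\lambda}\ln|Z|\Bigr)
$$
by a term that tends to zero in every $C^k$ norm as $r\to0$. Here $\alpha_r$ is a real constant. By the KAM theorem
\cite{Po}, for small $r$ its invariant circles fill a set of positive area. They generate invariant tori of the flow.
These tori pass within $O(r)$ of $p$, since $\xi$ and $\eta$ are $O(r^2)$ in the passage.
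\end{proof}

\section{Conclusion}

For an analytic well with one pass, the behavior of the separatrix is not needed to establish chaotic and stable
motions just above the critical energy. Lyapunov orbits always have homoclinic orbits, and invariant tori always
accumulate at the saddle-center. Horseshoes and Newhouse intervals are present unless all small levels are doubled,
and that requires a loop whose linearized global map is a rotation.

The proof does not treat wells bounded by several equilibria, or wells adjacent to the saddle-center from both
sides. It also leaves open whether (H1) can be dropped, and whether in case (B) the Newhouse intervals are dense in
a whole interval $(0,c_0)$.

\end{document}
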